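\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Oh}{\mathcal{O}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\begin{document}

\title{A short proof of the refined asymptotics of constant $Q$-curvature metrics at an isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ratzkin's two-term expansion for a conformally flat metric of constant positive $Q$-curvature near an isolated singularity, and we obtain the optimal remainder. We control the nonradial part of the conformal factor with two explicit supersolutions. For the radial part we show that the spherical average is almost even about each of its critical points, so that two successive reflections produce the limiting Delaunay solution. We use no Fredholm theory, no spectral bands, and no variation of the necksize.
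\end{abstract}

\section{Introduction}

A Riemannian metric $g$ in dimension $n\geq5$, with Schouten tensor $S_g$ and $J_g=\operatorname{tr}_gS_g$, has $Q$-curvature
$$Q_g=-\Delta_gJ_g-2|S_g|^2+\frac n2J_g^2 .$$
Conformal changes of this quantity are governed by the Paneitz operator, which for the flat metric $\delta$ is the bilaplacian. In particular, $g=u^{\frac4{n-4}}\delta$ has the $Q$-curvature $\frac{n(n^2-4)}8$ of the unit sphere exactly when
\begin{equation}\label{pde1}
\Delta^2u=f(u),\qquad f(s)=\frac{n(n-4)(n^2-4)}{16}\,s^{p},\qquad p=\frac{n+4}{n-4}.
\end{equation}
Our subject is the behavior at the origin of positive solutions of \eqref{pde1} in $\B_1(0)\backslash\{0\}$.

\subsection{The model case of scalar curvature}

There are two classical approaches to the same question for the Yamabe equation. Caffarelli, Gidas and Spruck \cite{CGS} compare a singular solution with its spherical average, which almost solves a second order ODE. Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS} linearize about the periodic solutions of that ODE, and in this way also find the first nonradial term. Han, Li and Teixeira \cite{HLT} carried both approaches over to $\sigma_k$-curvature, and Han, Li and Li \cite{HLL} continued the expansion to all orders.

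\subsection{Main results}

Throughout we write
$$m=\frac{n-4}2,\qquad A=m^2+(m+2)^2,\qquad B=m^2(m+2)^2,$$
so that $p=(m+4)/m$. A dot or a $D$ denotes $\partial/\partial t$. The substitution $v(t,\theta)=e^{-mt}u(e^{-t}\theta)$ turns \eqref{pde1} into
\begin{equation}\label{pde2}
Pv=f(v),\qquad P=D^4-AD^2+B+\Delta_\theta^2+2\Delta_\theta D^2-2m(m+2)\Delta_\theta,
\end{equation}
and it turns $-\Delta u>0$ into
\begin{equation}\label{sign}
-\ddot v+2\dot v+m(m+2)v-\Delta_\theta v>0 .
\end{equation}
Let $v_{cyl}$ be the positive root of $f(s)=Bs$. For $\epsilon\in(0,v_{cyl}]$ let $v_\epsilon(t)$ be the periodic solution of \eqref{pde2} with $v_\epsilon(0)=\min v_\epsilon=\epsilon$ (see Theorem \ref{fk_thm}). We call any translate $v_\epsilon(\cdot+T)$ a {\bf Delaunay solution}.

Ratzkin \cite[Theorem 1]{R} obtained the following expansion with remainder $Ce^{-\beta t}$ for some $\beta>1$. We prove it with $\beta=2$.

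\begin{thm}\label{main_thm}
Suppose $v\in\mathcal C^\infty((0,\infty)\times\Ss^{n-1})$ is positive and satisfies \eqref{pde2} and \eqref{sign}. Unless $v(t,\cdot)\to0$ uniformly as $t\to\infty$, there are $\epsilon\in(0,v_{cyl}]$, $T\in\R$, $a\in\R^n$ and $C>0$ such that
\begin{equation}\label{main_est}
\left|v(t,\theta)-v_\epsilon(t+T)-e^{-t}\langle\theta,a\rangle\left(-\dot v_\epsilon(t+T)+\frac{n-4}2v_\epsilon(t+T)\right)\right|\leq Ce^{-2t}
\end{equation}
for all $t\geq1$ and $\theta\in\Ss^{n-1}$.
\end{thm}

\begin{rmk}
Fix a unit vector $\theta_0$. The function $u=v_{cyl}|x|^{-m}|x-\theta_0|^{-m}$ solves \eqref{pde1}, being the Kelvin transform of $v_{cyl}|x-\theta_0|^{-m}$. It is strictly superharmonic, being a geometric mean of two such functions. Here $v(t,\theta_0)=v_{cyl}(1-e^{-t})^{-m}$. Thus the exponent $2$ is optimal, and one has to keep $t$ away from $0$. Without \eqref{sign} a solution need not even stay bounded as $t\to\infty$ \cite{WYY}.
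\end{rmk}

For metrics the theorem reads as follows.

\begin{cor}
Suppose $g=u^{\frac4{n-4}}\delta$ has positive scalar curvature and $Q_g=\frac{n(n^2-4)}8$ on $\B_1(0)\backslash\{0\}$. If the singularity of $u$ is not removable, then there are a Delaunay solution $\xi$ and $a\in\R^n$ such that, as $x\to0$,
$$u(x)=|x|^{-m}\left(\xi(t)+\langle x,a\rangle\,(m\xi(t)-\dot\xi(t))+\Oh(|x|^2)\right),\qquad t=-\log|x| .$$
\end{cor}

\begin{proof}
Positive scalar curvature means that $u^{\frac{n-2}{n-4}}$ is strictly superharmonic, and then so is its concave power $u$. Theorem \ref{jx_thm} below rules out $v\to0$, so \eqref{main_est} holds.
\end{proof}

Let us compare our argument with the earlier ones. We start from the same two published results as \cite{R}: the upper and lower bounds of Jin and Xiong \cite{JX}, and the classification of global solutions by Lin \cite{Lin} and Frank and K\"onig \cite{FK}. These only give subsequential convergence of the translates of $v$, with no rate and no uniqueness of the limit. We do not use the asymptotic symmetry estimate of \cite{JX}, nor any result of \cite{R}.

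The proof in \cite{R} follows \cite{KMPS}. It develops the spectral and Fredholm theory of the linearized operator by the Fourier--Laplace transform of \cite{MPU}, and then finds $T$ by repeatedly extracting Jacobi fields from rescaled differences and correcting the phase. Andrade and do \'O \cite{AdO} also rely on a spectral analysis of Jacobi fields in their work on systems. We return instead to the spherical average, as in \cite{CGS,HLT}. Its ODE now has a four-dimensional phase space, and our substitute for the phase plane is the approximate reflection principle of Lemma \ref{reflect_lemma}. This yields the period, the phase and the rate together.

Two of our tools have close antecedents. Lemmas \ref{fast_lemma} and \ref{reflect_lemma} are quantitative forms of the comparison argument of van den Berg \cite{vdB}, which builds on \cite{BCT}, and which Frank and K\"onig use to show that exact solutions are even about their critical points. Recently K\"onig \cite{K} compared Jacobi fields with $\psi_++\psi_-$, defined in \eqref{psi} below, to exclude nonradial ones of subexponential growth. Lemma \ref{super_lemma} is a relative of that argument. It also uses the familiar fact that a geometric mean of positive solutions is a supersolution.

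Section \ref{prelim_sec} states the results we quote, and Section \ref{lin_sec} contains the linear estimates. We prove convergence to one Delaunay solution in Section \ref{conv_sec} and finish the proof of Theorem \ref{main_thm} in Section \ref{refined_sec}.

\section{Preliminaries}\label{prelim_sec}

\subsection{Green's functions}

On spherical harmonics of degree $k$ we have $-\Delta_\theta=k(k+2m+2)$, and $P$ acts as
$$P_k=\left(D^2-(m+k)^2\right)\left(D^2-(m+k+2)^2\right).$$
Its Green's function is
$$G_k=\Gamma_{m+k}*\Gamma_{m+k+2},\qquad \Gamma_b(t)=\frac{e^{-b|t|}}{2b}.$$
Integration by parts gives $z=G_k*P_kz$ whenever $z$ and its first four derivatives are $\Oh(e^{k|t|})$ on $\R$. Since $\Gamma_b$ decreases in $b$,
\begin{equation}\label{green1}
0<G_j(t)\leq G_k(t)\leq C_ke^{-(m+k)|t|}\qquad\textrm{for }j\geq k .
\end{equation}
Moreover $\Gamma_{b+2}=\frac b{b+2}e^{-2|t|}\Gamma_b$ and $\frac m{m+2}\cdot\frac{m+2}{m+4}=\frac1p$, so
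\begin{equation}\label{green2}
p\,G_2(t)=\int_\R e^{-2|t-s|-2|s|}\,\Gamma_m(t-s)\Gamma_{m+2}(s)\,ds<e^{-2|t|}G_0(t).
\end{equation}

\subsection{Delaunay solutions}

The first result we quote is contained in Theorems 1 and 2 and Section 2 of \cite{FK}. The radial symmetry is due to Lin \cite{Lin}.

\begin{thm}\label{fk_thm}
For each $\epsilon\in(0,v_{cyl}]$ there is a unique bounded solution $v_\epsilon$ of $P_0v_\epsilon=f(v_\epsilon)$ on $\R$ with $v_\epsilon(0)=\min v_\epsilon=\epsilon$. It is periodic and even about each of its critical points, and it is constant exactly when $\epsilon=v_{cyl}$. Every smooth solution of \eqref{pde2} on $\R\times\Ss^{n-1}$ which lies between two positive constants is a translate of some $v_\epsilon$.
\end{thm}

A Delaunay solution $\xi$ satisfies $\xi=G_0*f(\xi)$, so it is the convolution of $\Gamma_m$ with a bounded positive function. The kernels $m\Gamma_m\pm\dot\Gamma_m$ are nonnegative and nonzero, and therefore
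\begin{equation}\label{slope}
m\xi\pm\dot\xi>0 .
\end{equation}

\subsection{A priori estimates}

The second result we quote is part of \cite[Theorem 1.1]{JX}.

\begin{thm}\label{jx_thm}
If $u$ is a smooth positive solution of \eqref{pde1} in $\B_1(0)\backslash\{0\}$ with $-\Delta u\geq0$, then either the singularity is removable or $|x|^mu(x)$ lies between two positive constants near $0$.
\end{thm}

In the removable case $v=\Oh(e^{-mt})$, which is the first alternative in Theorem \ref{main_thm}. From now on we fix a solution $v$ for which the two-sided bound holds. A bar denotes the average over $\Ss^{n-1}$, and we put
$$y=\bar v,\qquad w=v-y,\qquad \|z(t)\|=\|z(t,\cdot)\|_{L^2(\Ss^{n-1})}.$$
Constants may depend on $v$, and $\Oh$-estimates are uniform in $\theta$.

By interior elliptic estimates each derivative of $v$ is bounded for large $t$. By Theorem \ref{fk_thm}, every sequence $\tau_i\to\infty$ then has a subsequence along which $v(\cdot+\tau_i,\cdot)$, and hence $y(\cdot+\tau_i)$, converges in $\mathcal C^\infty_{loc}$ to a Delaunay solution. We call these the {\bf limits} of $v$. It follows that $w\to0$ uniformly and, by \eqref{slope}, that $\liminf_{t\to\infty}(my\pm\dot y)>0$.

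The estimate \eqref{main_est} is trivial on a compact range of $t$, and translating $v$ only changes $T$, $a$ and $C$. So we may assume that on $\{t\geq0\}$ the functions $v$ and $my\pm\dot y$ lie between two positive constants and each derivative of $v$ is bounded.

Finally, interior $W^{4,q}$ estimates and the Sobolev embedding show, for any smooth $z$ on $[0,\infty)\times\Ss^{n-1}$, that
\begin{equation}\label{elliptic}
|Pz|\leq C|z|+Ce^{-\gamma t}\ \textrm{ and }\ \|z(t)\|=\Oh(e^{-\gamma t})\quad\Longrightarrow\quad z=\Oh(e^{-\gamma t}).
\end{equation}

\section{Linear analysis}\label{lin_sec}

\subsection{Supersolutions}

Let $\xi$ be a Delaunay solution. The Jacobi fields of degree one which come from conformal motions are given by
\begin{equation}\label{psi}
\psi_\pm=e^{\pm t}(m\xi\pm\dot\xi)>0,\qquad P_1\psi_\pm=f'(\xi)\psi_\pm .
\end{equation}
To check the equation, note that $e^{-t}P_1e^t=(D-m)(D+m+4)(D^2-(m+2)^2)$ and $(m+4)f(\xi)=m\xi f'(\xi)$. Hence
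$$P_1\psi_+=e^t(D+m+4)P_0\xi=e^t(D+m+4)f(\xi)=f'(\xi)\psi_+,$$
and reversing $t$ gives the equation for $\psi_-$.

\begin{defn}
A pair $(k,\gamma)$ is {\bf admissible} if $k=1$ and $0\leq\gamma<1$, or if $k=2$ and $0\leq\gamma\leq2$. For any function $\xi(t)$ satisfying \eqref{slope} set
$$\phi_{1,\gamma}[\xi]=e^{-\gamma t}(m\xi+\dot\xi)^{\frac{1-\gamma}2}(m\xi-\dot\xi)^{\frac{1+\gamma}2},\qquad\phi_{2,\gamma}[\xi]=e^{-\gamma t}\xi .$$
\end{defn}

\begin{lemma}\label{super_lemma}
If $\xi$ is a Delaunay solution and $(k,\gamma)$ is admissible, then $\phi=\phi_{k,\gamma}[\xi]$ satisfies $G_k*(f'(\xi)\phi)<\phi$ on $\R$.
\end{lemma}

\begin{proof}
For $k=1$ we have $\phi=\psi_+^{(1-\gamma)/2}\psi_-^{(1+\gamma)/2}$, and $G_1*(f'(\xi)\psi_\pm)=\psi_\pm$ by \eqref{psi}. The claim is then H\"older's inequality, which is strict because $\psi_+/\psi_-$ is not constant. For $k=2$ we use $\xi f'(\xi)=pf(\xi)$ and \eqref{green2}:
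$$G_2*(f'(\xi)\phi)(t)<\int_\R G_0(t-s)\,e^{-2|t-s|-\gamma s}f(\xi(s))\,ds\leq e^{-\gamma t}\,(G_0*f(\xi))(t)=\phi(t).$$
\end{proof}

\subsection{A decay estimate}

\begin{prop}\label{decay_prop}
Let $(k,\gamma)$ be admissible, and let $V(t)\geq0$ be continuous with $V-f'(y)\to0$ as $t\to\infty$. Let $z\in\mathcal C^\infty([0,\infty)\times\Ss^{n-1})$ be bounded along with its derivatives, with each $z(t,\cdot)$ orthogonal to the spherical harmonics of degree less than $k$. If
$$\|Pz(t)\|\leq V(t)\|z(t)\|+Ce^{-\gamma t},$$
then $\|z(t)\|=\Oh(e^{-\gamma t})$.
\end{prop}

\begin{proof}
Take a cutoff $0\leq\chi(t)\leq1$ which equals $0$ for $t\leq0$ and $1$ for $t\geq1$. Then $P(\chi z)-\chi Pz$ is bounded and supported in $0\leq t\leq1$. We recover $\chi z$ from $P(\chi z)$ by convolving the component of degree $j\geq k$ with $G_j$. So \eqref{green1}, Minkowski's inequality and $\gamma<m+k$ give, for $t\geq1$,
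\begin{equation}\label{int_ineq}
\|z(t)\|\leq(\mathcal K\|z\|)(t)+Ce^{-\gamma t},\qquad(\mathcal K\phi)(t)=\int_0^\infty G_k(t-s)V(s)\phi(s)\,ds .
\end{equation}

Let $\phi_\gamma=\phi_{k,\gamma}[y]$, which is comparable to $e^{-\gamma t}$. The integrand in
$$\frac{(\mathcal K\phi_\gamma)(t)}{\phi_\gamma(t)}=\int_{-t}^\infty G_k(s)V(t+s)\frac{\phi_\gamma(t+s)}{\phi_\gamma(t)}\,ds$$
is at most $Ce^{-m|s|}$. If $t\to\infty$ along a sequence which produces the limit $\xi$, then by dominated convergence this ratio tends to $G_k*(f'(\xi)\phi)(0)/\phi(0)$, where $\phi=\phi_{k,\gamma}[\xi]$. This is less than $1$ by Lemma \ref{super_lemma}, so the upper limit of the ratio is less than $1$. The pair $(k,0)$ is admissible too, so there are $\kappa<1$ and $t_0\geq1$ with
$$\mathcal K\phi_\gamma\leq\kappa\phi_\gamma,\qquad\mathcal K\phi_0\leq\kappa\phi_0\qquad\textrm{on }[t_0,\infty).$$

For $\eta>0$ the number $\Lambda=\sup_{t\geq0}\|z(t)\|/(\phi_\gamma+\eta\phi_0)(t)$ is finite. Using \eqref{int_ineq} on $[t_0,\infty)$ and the boundedness of $z$ on $[0,t_0]$, we get $\Lambda\leq\kappa\Lambda+C$ with $C$ independent of $\eta$. Now let $\eta\to0$.
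\end{proof}

\subsection{The two lowest Fourier modes}

Let $k\in\{0,1\}$ and $b=m+k+2$, and let $V(t)\geq0$ be continuous. In the variables $X_1=z$, $X_2=(D+b)X_1$, $X_3=(D+b-2)X_2$, $X_4=(D-b+2)X_3$, the ODE $P_kz=Vz+h$ becomes
$$\dot X=NX+he_4,\qquad N=\begin{pmatrix}-b&1&0&0\\0&2-b&1&0\\0&0&b-2&1\\V&0&0&b\end{pmatrix}.$$
Let $\Phi(t,s)$ be the fundamental matrix of $\dot X=NX$ with $\Phi(s,s)=I$.

\begin{lemma}\label{fast_lemma}
We have $\Phi_{44}(t,0)\geq e^{bt}$ for $t\geq0$. If $P_kz=Vz+h$ on $[0,\tau]$ and $z(0)=\dot z(0)=\ddot z(0)=0$, then
\begin{equation}\label{fast}
|\dddot z(0)|\leq e^{-b\tau}|X_4(\tau)|+\int_0^\tau e^{-bs}|h(s)|\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $N+bI$ has nonnegative entries, so by Picard iteration so does $\Phi(t,s)$ for $t\geq s$. Thus $\partial_t\Phi_{44}\geq b\Phi_{44}$, which proves the first claim, and for $0\leq s\leq\tau$
$$\Phi_{44}(\tau,0)\geq\Phi_{44}(\tau,s)\Phi_{44}(s,0)\geq e^{bs}\Phi_{44}(\tau,s).$$
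To obtain \eqref{fast}, divide $X_4(\tau)=\Phi_{44}(\tau,0)\dddot z(0)+\int_0^\tau\Phi_{44}(\tau,s)h(s)\,ds$ by $\Phi_{44}(\tau,0)$.
\end{proof}

\begin{cor}\label{morse_cor}
If $\xi$ is a nonconstant Delaunay solution, then $\dot\xi$ and $\ddot\xi$ have no common zero.
\end{cor}

\begin{proof}
Suppose both vanish at $0$. Then $\xi$ is even, so $\dddot\xi(0)=0$. Apply \eqref{fast} to the periodic solution $z=\dot\xi$ of $P_0z=f'(\xi)z$ and let $\tau\to\infty$. All four initial values of $z$ vanish, so $\dot\xi\equiv0$.
\end{proof}

\begin{cor}\label{mode1_cor}
Let $\xi$ be a Delaunay solution and let $1<\beta\leq2$. If $z(t)$ is bounded along with its derivatives on $[0,\infty)$ and $P_1z=f'(\xi)z+\Oh(e^{-\beta t})$, then $z=c\,\psi_-+\Oh(e^{-\beta t})$ for some $c\in\R$.
\end{cor}

\begin{proof}
Take $k=1$ and $V=f'(\xi)$, and let $\omega>0$ be any period of $\xi$. By \eqref{psi} the matrix $M=\Phi(\omega,0)$ has the eigenvalues $e^{\pm\omega}$. By Lemma \ref{fast_lemma} one entry of $M^j$ is at least $e^{(m+3)j\omega}$, so a third eigenvalue $\mu$ satisfies $|\mu|\geq e^{(m+3)\omega}$. Since $N$ is trace-free, $\det M=1$ and the fourth eigenvalue is $1/\mu$.

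The four eigenvalues are distinct. In a basis of eigenvectors, the coordinate $c_j$ of $X(j\omega)$ belonging to the eigenvalue $\lambda$ obeys $c_{j+1}=\lambda c_j+\Oh(e^{-\beta j\omega})$. For $\lambda=1/\mu$ we have $|\lambda|<e^{-\beta\omega}$, so $c_j=\Oh(e^{-\beta j\omega})$. For the other three $|\lambda|>e^{-\beta\omega}$, so $\lambda^{-j}c_j$ converges to some $c$ and $c_j=c\lambda^j+\Oh(e^{-\beta j\omega})$. Boundedness forces $c=0$ unless $\lambda=e^{-\omega}$. Thus $z-c\,\psi_-$ and its first three derivatives are $\Oh(e^{-\beta t})$ at the points $t=j\omega$, and Gronwall's inequality covers the intervals between them.
\end{proof}

\section{Convergence to a Delaunay solution}\label{conv_sec}

We first estimate the nonradial part of $v$.

\begin{lemma}\label{angular_lemma}
For every $\gamma\in(0,1)$ we have $w=\Oh(e^{-\gamma t})$.
\end{lemma}

\begin{proof}
The function $Pw=f(v)-\overline{f(v)}$ is the mean-zero part of $f(v)-f(y)$. Hence $\|Pw\|\leq V\|w\|$ with $V(t)=\max_\theta f'(v(t,\theta))$, and also $|Pw|\leq C|w|+C\|w\|$. Since $w\to0$ we have $V-f'(y)\to0$. Apply Proposition \ref{decay_prop} with $k=1$, and then \eqref{elliptic}.
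\end{proof}

For the rest of this section we fix any $\beta\in(1,2]$ such that
\begin{equation}\label{hyp}
w=\Oh(e^{-\beta t/2}).
\end{equation}
So far every $\beta\in(1,2)$ is available. By Taylor's theorem $f(v)=f(y)+f'(y)w+\Oh(e^{-\beta t})$, and so \eqref{pde2} splits into
\begin{align}
P_0y&=f(y)+h,\qquad h=\Oh(e^{-\beta t}),\label{y_eqn}\\
Pw&=f'(y)w+\Oh(e^{-\beta t}).\label{w_eqn}
\end{align}

\begin{lemma}\label{reflect_lemma}
For each $L>0$ there is $C_L$ such that, whenever $\tau\geq L$ and $\dot y(\tau)=0$,
$$|y(\tau+s)-y(\tau-s)|+|\dot y(\tau+s)+\dot y(\tau-s)|\leq C_Le^{-\beta\tau}\qquad\textrm{for }|s|\leq L .$$
\end{lemma}

\begin{proof}
The odd function $z(s)=y(\tau+s)-y(\tau-s)$ has $z(0)=\dot z(0)=\ddot z(0)=0$. By \eqref{y_eqn} it solves $P_0z=Vz+\Oh(e^{-\beta(\tau-s)})$ on $[0,\tau]$, where $V\geq0$ is a difference quotient of $f$. The function $V$, as well as $z$ and its derivatives, is bounded independently of $\tau$. Since $\beta<m+2$, the estimate \eqref{fast} gives
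$$|\dddot z(0)|\leq Ce^{-(m+2)\tau}+Ce^{-\beta\tau}\int_0^\tau e^{-(m+2-\beta)s}\,ds\leq Ce^{-\beta\tau}.$$
Gronwall's inequality on $[0,L]$ finishes the proof.
\end{proof}

\begin{thm}\label{radial_thm}
If \eqref{hyp} holds, then $y=\xi+\Oh(e^{-\beta t})$ for some Delaunay solution $\xi$.
\end{thm}

\begin{proof}
Let $F(s)=\int_{v_{cyl}}^s(f(\sigma)-B\sigma)\,d\sigma$, which is positive for $0<s\neq v_{cyl}$, and consider the energy
$$E=-\dot y\,\dddot y+\frac12\ddot y^2+\frac A2\dot y^2+F(y).$$
By \eqref{y_eqn} we have $\dot E=-\dot yh$. So $E$ converges to some $E_\infty$, and every limit of $v$ has energy $E_\infty$. The energy of $v_\epsilon$ is $\frac12\ddot v_\epsilon(0)^2+F(\epsilon)$, which is zero for the constant solution and positive for all the others. There are thus two cases.

\medskip
{\it Case 1: $E_\infty>0$, so no limit is constant.} There are $c,L>0$ such that, for all large $t$, we have $|\dot y(t)|+|\ddot y(t)|\geq2c$ and $\dot y$ vanishes somewhere in $(t,t+L]$. Otherwise some limit would either contradict Corollary \ref{morse_cor} or be monotone on $\R$, and hence constant. As $\dddot y$ is bounded, there is $r>0$ such that $|\ddot y|\geq c$ within distance $r$ of each large zero of $\dot y$. The large zeros therefore form an increasing sequence $t_j$ with gaps $\ell_j=t_{j+1}-t_j\in[r,L]$.

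The function $s\mapsto\dot y(t_j-s)$ vanishes at $s=\ell_{j-1}$, and its slope has size at least $c$ within distance $r$ of that point. By Lemma \ref{reflect_lemma}, with $L+r$ in place of $L$, and the intermediate value theorem, for large $j$ the function $\dot y(t_j+s)$ vanishes at some positive $s=\ell_{j-1}+\Oh(e^{-\beta t_j})$. Hence $\ell_j\leq\ell_{j-1}+Ce^{-\beta t_j}$. Exchanging the two sides of $t_j$ gives $\ell_{j-1}\leq\ell_j+Ce^{-\beta t_j}$. Summing a geometric series, we find $\ell\geq r$ with
$$\ell_j=\ell+\Oh(e^{-\beta t_j}).$$

Reflection in $t_j$ followed by reflection in $t_{j+1}$ is translation by $2\ell_j$. For $t\in[t_{j-1},t_j]$, two applications of Lemma \ref{reflect_lemma} thus give $y(t+2\ell_j)=y(t)+\Oh(e^{-\beta t})$. Since $\dot y$ is bounded, we conclude that
$$y(t+2\ell)=y(t)+\Oh(e^{-\beta t}).$$
Summing once more, $\xi(t)=\lim_{i\to\infty}y(t+2i\ell)$ exists and $y-\xi=\Oh(e^{-\beta t})$. The function $\xi$ is a limit of $v$, so it is a Delaunay solution.

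\medskip
{\it Case 2: $E_\infty=0$, so every limit is $v_{cyl}$.} Now $y\to v_{cyl}$ and $\rho=|\dot y|\to0$. For $\eta>0$ the ratio $\rho(t)/(e^{-\beta t}+\eta)$ therefore attains its maximum $\Lambda$ over $[0,\infty)$ at some point $\tau$. It suffices to bound $\Lambda$ independently of $\eta$, for then $\dot y=\Oh(e^{-\beta t})$ and we can integrate.

If $\tau=0$ or $\Lambda=0$, then $\Lambda\leq\rho(0)$. Otherwise $\rho$ is smooth near $\tau$, and $\rho-\Lambda e^{-\beta t}$ has an interior maximum there. With $q=\Lambda e^{-\beta\tau}$ we have, at $\tau$,
$$q\leq\rho,\qquad\dot\rho=-\beta q,\qquad\ddot\rho\leq\beta^2q .$$
Since $F\geq0$ and $A\geq13/2$, it follows that
$$E(\tau)\geq-\beta^2q\rho+\frac{\beta^2}2q^2+\frac A2\rho^2=\frac{\beta^2}2(\rho-q)^2+\frac{A-\beta^2}2\rho^2\geq\rho(\tau)^2 .$$
On the other hand, $\rho\leq\rho(\tau)$ on $[\tau,\infty)$ by the choice of $\tau$, so
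$$E(\tau)=\int_\tau^\infty\dot yh\,dt\leq C\rho(\tau)e^{-\beta\tau}.$$
Hence $\Lambda e^{-\beta\tau}\leq\rho(\tau)\leq Ce^{-\beta\tau}$, which is the required bound.
\end{proof}

\section{The refined expansion}\label{refined_sec}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Suppose \eqref{hyp} holds for some $\beta\in(1,2]$, and let $\xi=v_\epsilon(\cdot+T)$ be the Delaunay solution of Theorem \ref{radial_thm}. Write
$$w(t,\theta)=\sum_{i=1}^nz_i(t)\theta_i+\widetilde w(t,\theta),$$
where $\widetilde w$ contains only spherical harmonics of degree at least two. The projections onto these summands are bounded in the supremum norm, and they commute with $P$ and with multiplication by $f'(y)$. So \eqref{w_eqn} and $y-\xi=\Oh(e^{-\beta t})$ give
$$P_1z_i=f'(\xi)z_i+\Oh(e^{-\beta t}),\qquad P\widetilde w=f'(y)\widetilde w+\Oh(e^{-\beta t}).$$
By Corollary \ref{mode1_cor} we have $z_i=a_i\psi_-+\Oh(e^{-\beta t})$ for some constants $a_i$. By Proposition \ref{decay_prop} with $(k,\gamma)=(2,\beta)$, followed by \eqref{elliptic}, we have $\widetilde w=\Oh(e^{-\beta t})$. Altogether
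\begin{equation}\label{final}
v(t,\theta)=\xi(t)+e^{-t}\langle\theta,a\rangle\,(m\xi(t)-\dot\xi(t))+\Oh(e^{-\beta t}).
\end{equation}

By Lemma \ref{angular_lemma} we may take $\beta=3/2$, which already proves the theorem as stated in \cite{R}. But then \eqref{final} shows that $w=\Oh(e^{-t})$. So \eqref{hyp} holds with $\beta=2$, and hence so does \eqref{final}. This is \eqref{main_est}.
\end{proof}

\end{document}
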